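\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\sc Proof}\hspace{.1in}}
\newcommand{\ethrm}{\hspace*{\fill}$\square$\vspace{.1in}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\bn}{{\mathcal N}}
\newcommand{\Bl}{{\rm Bl}}

\begin{document}

\begin{center}
{\LARGE On the Lefschetz problem for nef cones\\[4pt] of Fano manifolds}

\vspace{0.15in}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\begin{center}{\sc abstract}\end{center}
{\leftskip=30pt \rightskip=30pt
Let $Y$ be a smooth ample divisor in a Fano manifold $X$ of dimension at least four. If $Y$ is also Fano, then $X$ and $Y$ have the same nef cone, apart from explicit divisors in four manifolds in each dimension. All the exceptions are determined.\par}}

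\section*{Introduction}

A smooth ample divisor $Y$ in a projective manifold $X$ of dimension $n\geq 4$ has the same Picard group as $X$, by the Lefschetz theorem. Its nef cone $\bn(Y)$ contains $\bn(X)$, and Hassett, Lin and Wang~\cite{hlw} showed that it can be strictly larger. The difference matters when $Y$ is studied through its embedding, since $Y$ may then have contractions which $X$ does not have.

For a Fano manifold $X$, equality is known in several cases. Koll\'ar~\cite{kollar1} proved it for anticanonical divisors. It also holds if no extremal contraction of $X$ has all fibres of dimension at most one, or if $-(K_X+Y)$ is nef on $X$; see Wi\'sniewski~\cite{wis}, \cite{hlw}, and the survey of Beltrametti and Ionescu~\cite{bi}. On the other hand, Ottem~\cite{ottem} computed the nef cones of general hypersurfaces in $\P^1\times\P^{n-1}$, and many of them are larger than that of the ambient space.

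This leaves the question of what happens when $-(K_X+Y)$ is only known to be ample on $Y$, that is, when $Y$ is Fano. Here the positivity needed on $X$ is exactly what may fail to lift from $Y$. Some divisors in scrolls over $\P^1$ are classical exceptions (see~\cite{bi}), but I know of no general answer in the literature. I prove

\begin{theorem}\label{main}
Let $X$ be a Fano manifold of dimension $n\geq4$, and let $Y\subset X$ be a smooth ample divisor which is Fano. If $\bn(Y)\neq\bn(X)$, then $X$ is one of
\[
\P^1\times\P^{n-1},\qquad \Bl_{\P^{n-2}}\P^n,\qquad \P^1\times Q^{n-1},\qquad \Bl_{Q^{n-2}}Q^n ,
\]
where the centres of the blowups are smooth linear sections. Let $F$ be a fibre of $X\to\P^1$, and let $\xi$ be the hyperplane class of the second factor, or of the variety blown up. Put $\epsilon=0$ for the products and $\epsilon=1$ for the blowups. Then $Y\in|\xi+dF|$, and the following hold.
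\begin{enumerate}
\item[\rm(a)] For the first two manifolds, $d+\epsilon\geq n-1$. Either $d+\epsilon\equiv0 \pmod{n-1}$ and $Y\cong\P^1\times\P^{n-2}$, or $d+\epsilon\equiv1\pmod{n-1}$ and $Y\cong\Bl_{\P^{n-3}}\P^{n-1}$.
\item[\rm(b)] For the last two, $d+\epsilon=n-1$, and $Y$ is a double cover of $\P^1\times\P^{n-2}$ branched in a divisor of bidegree $(2,2)$.
\end{enumerate}
Conversely, a general member of each of these linear systems is Fano and has $\bn(Y)\neq\bn(X)$.
\end{theorem}

Thus, outside this list, a smooth ample divisor $Y$ is Fano if and only if $-(K_X+Y)$ is ample on $X$.

The main step is a sharp bound on the nef cone of an ample divisor in a $\P^1$-bundle (Proposition~\ref{key}). It implies that the two cones agree whenever $X$ is weak Fano, $-K_Y$ is nef and $K_X+(n-2)Y$ is ample (Theorem~\ref{adjoint}); this contains Koll\'ar's theorem. Adjunction theory then reduces Theorem~\ref{main} to four cases.

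I have not been able to remove the Fano hypothesis on $X$ from the classification. The method gives no control over curves on which $K_X$ is positive.

\vspace{0.1in}
\noindent{\bf Notation and conventions}\ \ The ground field is $\mathbb C$. A manifold is {\it weak Fano} if its anticanonical class is nef and big, and $Q^k$ is a smooth $k$-dimensional quadric. The bundle $\P(\cE)$ parametrizes one-dimensional quotients, and $\xi$ is its tautological class. Symbols for pullbacks of divisor classes are usually dropped. The references are~\cite{laz} for $\Q$-twisted bundles and their positivity, and~\cite{kollar2} for families of rational curves.

\section{Some ruled varieties}

Let $\pi\colon T\to W$ be a $\P^1$-bundle over a normal projective variety of dimension $w$. The {\it degree} of a divisor class on $T$ means its degree on a fibre.

\begin{lemma}\label{degree}
Let $Y$ be an effective ample Cartier divisor of degree $d$ on $T$ which contains no fibre. Then $d\geq w$.
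\end{lemma}

\prf The divisor $Y$ is finite over $W$. After base change to the normalization of one of its components, $\pi$ has a section, so that $T=\P(V)$ with $V$ of rank two. Write $\cO(Y)=\cO(d\xi)\otimes\pi^*L$. The bundle $S^dV\otimes L$ is ample of rank $d+1$, and $Y$ gives a nowhere vanishing section of it. If $d+1\leq w$, this contradicts the positivity of its top Chern class on a subvariety of dimension $d+1$, which is the Bloch--Gieseker theorem \cite[Section 8.2]{laz}.
\ethrm

Suppose that $T=\P(V)$, and put $\zeta=\xi-\frac12c_1(V)$. Every class on $T$ is uniquely of the form $D=t\zeta+a$, with $a$ a class on $W$. Define its {\it reflection} by $D^\sigma=-t\zeta+a$. Since $\zeta^2=\frac14c_1(V)^2-c_2(V)$ comes from $W$,
\begin{equation}\label{sign}
D_0^\sigma\cdots D_w^\sigma=-D_0\cdots D_w .
\end{equation}
If $t>0$, then $D/t$ is the tautological class of a twist $V_D$ of $V$, and
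\begin{equation}\label{chern}
a=\tfrac t2\,c_1(V_D),\qquad D\cdot D^\sigma=t^2c_2(V_D).
\end{equation}

\begin{lemma}\label{hodge}
Let $N$ and $U$ be nef classes on $T=\P(V)$ of the same positive degree. Then
\[
(w+1)\,N^w\cdot U^\sigma+N^{w+1}\geq0 .
\]
\end{lemma}

\prf Use induction on $w$. For $w=0$ equality holds, so let $w\geq1$. By resolving $W$ and perturbing both classes, I may assume that $W$ is smooth and that $N$, $U$ are ample and rational. Put $B=U^\sigma$. By the Hodge index theorem, the form $q(x,y)=N^{w-1}\cdot x\cdot y$ on $N^1(T)$ has exactly one positive direction.

The class $N+B$ is pulled back from $W$, where it is ample by~(\ref{chern}). Apply the inductive hypothesis over a general divisor in a large multiple of this class. This gives $w\,q(N+B,B)+q(N+B,N)\geq0$, that is,
\[
(w+1)\,q(N,B)+q(N,N)\geq-w\,q(B,B).
\]
If $q(B,B)\leq0$, the lemma follows.

Suppose that $q(B,B)>0$. The nef twisted bundle $\pi^*V_U$ has non-negative second Chern class on every surface \cite[Theorem 8.2.1]{laz}. Hence $q(U,B)\geq0$ by~(\ref{chern}). So $B$ lies in the same half of the positive cone of $q$ as $U$ and $N$. Then $q(N,B)>0$, and the lemma follows again.
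\ethrm

\begin{proposition}\label{key}
Let $w\geq1$, and let $Y\subset T$ be as in Lemma~\ref{degree}. Let $H$ be a class on $T$ of degree $-h<0$ whose restriction to $Y$ is nef. If $\rho$ is a real number such that $\rho Y-H$ is nef on $T$, then
\[
\rho\geq\frac{wh}{d}.
\]
The inequality is strict if $H$ is ample on $Y$.
\end{proposition}

\prf After the finite base change used above, $T=\P(V)$. Write $Y=d\zeta+a$ and $H=-h\zeta+p$. For every curve $\Gamma\subset W$,
\[
(dp-ha)\cdot\Gamma=H\cdot Y\cdot\pi^{-1}(\Gamma)\geq0 ,
\]
since $Y\cap\pi^{-1}(\Gamma)$ is a curve in $Y$. Therefore
\[
N:=H^\sigma=\frac hd\,Y+\frac1d(dp-ha)
\]
is ample, of degree $h$.

Testing on a curve in $Y$ shows that $\rho\geq0$. So the nef class $G=\rho Y-H$ has degree $g=\rho d+h>0$. By~(\ref{sign}),
\[
N^w\cdot G^\sigma=\rho\,N^w\cdot Y^\sigma-N^{w+1}=-\rho\,H^w\cdot Y-N^{w+1}.
\]
Lemma~\ref{hodge} with $U=(h/g)G$ now reads
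\[
(\rho d-wh)\,N^{w+1}\geq(w+1)\,h\rho\;H^w\cdot Y .
\]
The right hand side is non-negative, so $\rho d\geq wh$. In particular $\rho>0$, and the right hand side is positive when $H$ is ample on $Y$.
\ethrm

\section{Some extremal rays}

From now on, $X$ is a projective manifold of dimension $n\geq4$, and $Y\subset X$ is a smooth ample divisor. Put
\[
H=-(K_X+Y),\qquad\mbox{so that}\qquad H|_Y=-K_Y .
\]
I consider extremal rays $R$ of $X$ such that either $K_X\cdot R<0$ or $X$ is weak Fano. Such a ray has a contraction and is spanned by a rational curve. Say that $Y$ {\it misses} $R$ if no curve in $Y$ has its class in $R$.

The Mori cone of a weak Fano manifold is spanned by finitely many such rays. So if $X$ is weak Fano and $\bn(Y)\neq\bn(X)$, then $Y$ misses some ray. Moreover, the contraction of a missed ray has fibres of dimension at most one, because a larger fibre would meet $Y$ in a curve. For this observation compare \cite{kollar1,wis,hlw} and the final remark of~\cite{szendroi}.

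\begin{proposition}\label{family}
Suppose that $Y$ misses $R$. Let $C$ be a rational curve in $R$ for which $d=Y\cdot C$ is minimal, and put $\lambda=-K_X\cdot C\geq0$. Then there is a $\P^1$-bundle $T\to W$ with a finite morphism $T\to X$, mapping the fibres birationally onto curves of class $[C]$, such that
\begin{equation}\label{bounds}
d\geq\dim W\geq\lambda+n-3 .
\end{equation}
\end{proposition}

\prf Let $W$ be a component containing $C$ of the normalized space of rational curves on $X$, and let $T\to W$ be the universal $\P^1$-bundle. Then $\dim W\geq\lambda+n-3$ by \cite[II.1.14, II.2.12, II.2.15]{kollar2}.

All components of a degeneration of $C$ are rational curves with class in $R$. By the minimality of $d$, the variety $W$ is therefore projective. Since the contraction of $R$ has fibres of dimension at most one, each point of $X$ lies on only finitely many curves of the family. Hence $T\to X$ is finite. The pullback of $Y$ is ample and contains no fibre, so Lemma~\ref{degree} gives $d\geq\dim W$.
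\ethrm

\begin{theorem}\label{adjoint}
Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $-K_Y$ is nef and $K_X+(n-2)Y$ is ample;
\item[\rm(ii)] $-K_Y$ is ample and $K_X+(n-2)Y$ is nef.
\end{enumerate}
Then $Y$ misses no $K_X$-negative extremal ray. If $X$ is weak Fano, then $\bn(Y)=\bn(X)$.
\end{theorem}

\prf Suppose that $Y$ misses a ray, and take $T\to W$ as in Proposition~\ref{family}, with $w=\dim W$. By~(\ref{bounds}), $H$ has degree $-h$ on $T$, where $h=d-\lambda\geq n-3>0$, and
\[
\frac{wh}{d}=w-\lambda\,\frac wd\geq w-\lambda\geq n-3 .
\]
Note that $K_X+(n-2)Y=(n-3)Y-H$. In case (i), the class $\rho Y-H$ is nef for some $\rho<n-3$. In case (ii), it is nef for $\rho=n-3$, and $H$ is ample on $Y$. After pulling back to $T$, both contradict Proposition~\ref{key}.
\ethrm

\section{Some fibrations over the line}

In this section $F$ is the class of a fibre over $\P^1$. If a bundle $\cE$ of rank $k\geq2$ on $\P^1$ is nef but not ample, then $\bn(\P(\cE))$ is spanned by $\xi$ and $F$. The anticanonical class is $k\xi+(2-\deg\cE)F$, so $\P(\cE)$ is Fano exactly when $\deg\cE\leq1$.

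\begin{proposition}\label{scroll}
Let $X$ be a Fano $\P^{n-1}$-bundle over $\P^1$, and let $Y$ restrict to $\cO(1)$ on the fibres. If $Y$ is Fano and $\bn(Y)\neq\bn(X)$, then $(X,Y)$ is as in Theorem~\ref{main}(a). A general member of each system in (a) has these properties.
\end{proposition}

\prf Here $X=\P(\cE)$ with $\cE=\cO^{n-1}\oplus\cO(\epsilon)$ and $\epsilon\in\{0,1\}$, and $Y\in|\xi+dF|$ for some $d$. Being irreducible, $Y$ contains no fibre. So $Y=\P(\cG)$, where $\cG=\cE/\cO(-d)$ is a nef bundle of rank $n-1$ and degree $d+\epsilon$.

Let $a$ be the smallest degree of a summand of $\cG$. The two nef cones differ exactly when $a\geq1$. The divisor $Y$ is Fano exactly when $\cG$ is $\cO(a)^{n-1}$ or $\cO(a)^{n-2}\oplus\cO(a+1)$. This gives (a).

Conversely, for such a bundle $\cG$ with $a\geq1$, the bundle $\cE^*\otimes\cG$ is globally generated. A general map $\cE\to\cG$ drops rank only in codimension two, so it is surjective, with kernel $\cO(-d)$. The splitting type of $\cG$ is balanced, so it is that of a general member of $|\xi+dF|$.
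\ethrm

Next let $Z\subset\P(\cE)$ be a smooth irreducible divisor of class $2\xi+bF$, where $\cE$ has rank $k+1$. Its general fibre is smooth, so the degree of its discriminant
\[
\delta(Z)=2\deg\cE+(k+1)b
\]
is non-negative. This number does not change when $\cE$ is twisted.

\begin{lemma}\label{quadrics}
Suppose that $Z$ is Fano and $k\geq3$. Unless $k=3$ and $\delta(Z)=0$, the bundle $\cE$ can be twisted so that $Z$ is of one of the following types, where $-K_Z=(k-1)\xi+\lambda F$:
\[
\begin{array}{ccccc}
\mbox{type}&\cE&b&\lambda&\delta(Z)\\ \hline
1&\cO^{k+1}&0&2&0\\
2&\cO^k\oplus\cO(1)&0&1&2\\
3&\cO^{k+1}&1&1&k+1\\
4&\cO^k\oplus\cO(-1)&2&1&2k
\end{array}
\]
Type 1 is $\P^1\times Q^{k-1}$, and type 2 is $\Bl_{Q^{k-2}}Q^k$. Type 4 is a double cover of $\P^1\times\P^{k-1}$ branched in bidegree $(2,2)$.
\end{lemma}

\prf Adjunction gives $\lambda=2-\deg\cE-b$. Twist $\cE=\bigoplus\cO(a_i)$ so that $1\leq\lambda\leq k-1$. As $Z$ is Fano, it then contains no section of $\P(\cE)\to\P^1$ on which $\xi$ is negative. Put
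\[
s=\sum\max(-a_i,0),\qquad p=\sum\max(a_i,0),
\]
so that $b=2-\lambda-p+s$.

The maps $\cE\to\cO(-1)$ form a vector space of dimension $s$. Each non-zero map defines a section on which $\xi$ is negative. This section lies in $Z$ if an element of $H^0(\cO(b-2))$, depending quadratically on the map, vanishes. Hence
\[
s\leq\max(b-1,0).
\]

Suppose that $s=0$, so that $p\leq1-b$. If $b<0$, then $\delta(Z)\leq2+(k-1)b\leq0$, which forces $k=3$ and $\delta(Z)=0$. If $b\geq0$, then $Z$ is of type 1, 2 or 3.

Suppose that $s\geq1$. Then $s\leq b-1$ forces $\lambda=1$, $p=0$ and $b=s+1$. If $s\geq2$, choose a direct summand $\cE'$ of rank $j+1=\min(s,k+1)$ which includes all the negative summands. Then $\P(\cE')\not\subset Z$, because $\P(\cE')$ contains a negative section. The $j$-dimensional cycle $Z\cap\P(\cE')$ has anticanonical degree
\[
(k-1)^{j-1}\big((k-1)(1-s)+2j\big)\leq0,
\]
since $k\geq3$ and $j\leq s-1$. This is impossible. So $s=1$, which is type 4.

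In type 4, $Z$ does not contain the negative section, and has intersection number zero with it. So it is disjoint from this section, and projection from it is the stated double cover. In type 2, $\P(\cE)$ is the blowup of $\P^{k+1}$ in a linear space of codimension two, and $Z$ is the total transform of a quadric. Smoothness of $Z$ means that the quadric is smooth and transversal to the centre. Type 1 is clear.
\ethrm

\begin{proposition}\label{quadric}
Let $X$ be a Fano quadric fibration over $\P^1$, and let $Y$ restrict to $\cO(1)$ on the fibres. If $Y$ is Fano and $\bn(Y)\neq\bn(X)$, then $(X,Y)$ is as in Theorem~\ref{main}(b). A general member of each system in (b) has these properties.
\end{proposition}

\prf Lemma~\ref{quadrics} applies to $X$ with $k=n$. Write $Y\in|\xi+dF|$. As before, $\cG=\cE/\cO(-d)$ is locally free, and $Y\subset\P(\cG)$ has class $2\xi+bF$. The lemma applies to $Y$ with $k=n-1$, and gives
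\begin{equation}\label{disc}
\delta(Y)=\delta(X)+2d-b\leq2(n-1),
\end{equation}
with equality only if $Y$ is of type 4.

In all four types, $\xi$ is nef but not ample on $X$, so $d>0$. By~(\ref{disc}), this excludes $X$ of type 4. In the other three types, $X$ has a section $C$ with $\xi\cdot C=0$. It spans the only ray that $Y$ can miss, and it has minimal degree $Y\cdot C=d$ in that ray. So $d\geq\lambda+n-3$ by~(\ref{bounds}). For type 3 this gives $\delta(Y)\geq3n-4$, contradicting~(\ref{disc}). For types 1 and 2 it gives $\delta(Y)=2(d+\epsilon)\geq2(n-1)$. Thus equality holds in~(\ref{disc}), and (b) follows.

Conversely, let $X$ be of type 1 or 2, and let $d+\epsilon=n-1$. The curves on which $\xi$ vanishes are sections, and they form a family of dimension $d$. Each imposes $d+1$ conditions on the very ample system $|\xi+dF|$. So a general $Y$ is smooth and contains none of them.

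The bundle $\cG$ is nef of rank $n$ and degree $n-1$, so it has a trivial summand. It cannot have two, since $\P(\cO^2)$ would meet $Y$ in curves on which $\xi$ vanishes. Hence $\cG=\cO\oplus\cO(1)^{n-1}$, and $Y$ is disjoint from the section $\P(\cO)$. The classes $F$ and $\xi-F$ then define a finite morphism $Y\to\P^1\times\P^{n-2}$. Consequently both $-K_Y=(n-2)(\xi-F)+F$ and $\xi$ are ample on $Y$.
\ethrm

\section{Some remaining cases}

Throughout this section, both $X$ and $Y$ are Fano.

\begin{proposition}\label{surface}
Let $X$ be a $\P^{n-2}$-bundle over a smooth surface $B$, and let $Y$ restrict to $\cO(1)$ on the fibres. Then $\bn(Y)=\bn(X)$.
\end{proposition}

\prf Put $r=n-2\geq2$. Then $X=\P(\cE)$, where $\cE$ is ample of rank $r+1$, and $Y\in|\xi|$ is given by a section of $\cE$. This section has no zero. Indeed, over a zero its two partial derivatives would have a common zero in the fibre $\P^r$, and $Y$ would be singular there. So $Y=\P(\cG)$ for an exact sequence of bundles
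\begin{equation}\label{ext}
0\longrightarrow\cO_B\longrightarrow\cE\longrightarrow\cG\longrightarrow0 .
\end{equation}
The sequence does not split, because $\cE$ is ample. Put $A=c_1(\cE)/(r+1)$. By Serre duality,
\[
0\neq H^1(B,\cG^*)^*=H^1(Y,\xi+K_B)=H^1\big(Y,K_Y+(r+1)(\xi-A)\big).
\]
On $Y$ one has $r(\xi-A)=-K_Y+(K_B+A)$. Kodaira vanishing therefore shows that $K_B+A$ is not nef.

The ample class $A$ has degree at least one on every rational curve, so $K_B+A$ is non-negative on $(-1)$-curves. The surface $B$ is rational, being dominated by $X$. By the cone theorem, either $B=\P^2$, or $B$ is a $\P^1$-bundle over $\P^1$ whose fibres $f$ satisfy $A\cdot f<2$.

\medskip
\noindent{\it The case $B=\P^2$.}\ \ By the classification recalled in the Appendix, there are an integer $m$ and an exact sequence
\[
0\longrightarrow{\mathcal K}\longrightarrow{\mathcal L}\longrightarrow\cG(-m)\longrightarrow0
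\]
with the following properties. The bundle $\cG(-m)$ is nef but not ample, $\mathcal L$ is a sum of line bundles of non-negative degree, and $\mathcal K$ is one of $0$, $\cO(-1)$, $\cO(-1)^2$, $\cO(-2)$. Since $\cG$ is ample, $m\geq1$. It suffices to prove that $\cE(-m)$ is nef.

Line bundles on $\P^2$ have no $H^1$, so the map from $\mathcal L$ lifts to $\cE(-m)$. The lift induces a map $\kappa\colon{\mathcal K}\to\cO(-m)$ with the same cokernel. This map is non-zero, because~(\ref{ext}) does not split. If $\kappa$ is surjective, then $\cE(-m)$ is a quotient of $\mathcal L$, and so it is nef. Otherwise ${\mathcal K}=\cO(-2)$, $m=1$, and $\kappa$ vanishes along a line. Then $\cE$ has a trivial quotient on that line, contradicting ampleness.

\medskip
\noindent{\it The ruled case.}\ \ On each fibre $f$, the ample bundle $\cE$ has degree less than $2(r+1)$, so it has a summand $\cO(1)$. The corresponding curve in $X$ has anticanonical degree $r+3-\deg\cE|_f>0$. Hence $\cE|_f$ is either $\cO(1)^{r+1}$ for all $f$, or $\cO(1)^r\oplus\cO(2)$ for all $f$.

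In the second case, the quotients $\cO(1)$ give the fibres of a $\P^1$-bundle contained in $X$, with an $r$-dimensional base. On these fibres $Y$ has degree one and $H$ has degree zero. None of them lies in the Fano manifold $Y$, which contradicts Lemma~\ref{degree}.

In the first case, $X=\P(V_1)\times_{\P^1}\P(V_2)$, where $V_1$ and $V_2$ are nef but not ample, of ranks $2$ and $r+1$. Let $\eta_i$ be their tautological classes and $e_i$ their degrees. Then $\bn(X)$ is spanned by $\eta_1$, $\eta_2$, $F$, and
\[
-K_X=2\eta_1+(r+1)\eta_2+\lambda F,\qquad Y\in|\eta_1+\eta_2+dF|,
\]
where $\lambda=2-e_1-e_2\in\{1,2\}$.

Suppose that $\bn(Y)\neq\bn(X)$. The divisor $Y$ misses neither of the two rays on which $F$ vanishes: for one use Lemma~\ref{degree}, and for the other use $r\geq2$. So it misses the third ray, which is spanned by a section on which both $\eta_i$ vanish. By~(\ref{bounds}), the integer $j=d-r+2-\lambda$ is at least one.

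Consider pairs of non-zero maps $x\colon V_1\to\cO(j)$ and $z\colon V_2\to\cO$. Up to scalars they form the product
\[
\P^{2j+1-e_1}\times\P^{r-e_2},
\]
which has dimension $d+j+1$. Substituting $(x,z)$ in the equation of $Y$ gives an element of $H^0(\cO(d+j))$. Its vanishing amounts to $d+j+1$ equations of bidegree $(1,1)$, so there is a solution. This gives a section $\Gamma\subset Y$ with $\eta_1\cdot\Gamma\leq j$ and $\eta_2\cdot\Gamma=0$. But then
\[
-K_Y\cdot\Gamma=\big(\eta_1+r\eta_2+(\lambda-d)F\big)\cdot\Gamma\leq j+\lambda-d=2-r\leq0,
\]
a contradiction.
\ethrm

\begin{proposition}\label{point}
Let $X$ be the blowup of a manifold $X_0$ at a point $x$, and let $Y$ restrict to $\cO(1)$ on the exceptional divisor $D\cong\P^{n-1}$. Then $\bn(Y)=\bn(X)$.
\end{proposition}

\prf By Bonavero--Campana--Wi\'sniewski~\cite{bcw}, $X_0$ is $\P^n$, or $Q^n$, or the blowup of $\P^n$ along a smooth hypersurface $S$ of a hyperplane not containing $x$.

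Consider the lines through $x$, where in the third case only lines meeting $S$ are taken. Their proper transforms are the fibres of a $\P^1$-bundle $T=\P(\cO_W\oplus\cO_W(1))\subset X$ with negative section $W=T\cap D$. In the first case $W=D$, and the fibres have anticanonical degree $\lambda=2$. In the other cases $W$ is a hypersurface in $D$, and $\lambda=1$. Let $d$ be the degree of $Y$ on the fibres.

If $Y$ contains a fibre, then $\lambda-d>0$, so $X_0=\P^n$. Then $Y$ misses neither ray of $X$, and the cones agree.

Otherwise Lemma~\ref{degree} gives $h:=d-\lambda\geq n-3$. Let $a$ be the hyperplane class of $W$. On $T$,
\[
Y=a+d\xi,\qquad H=(n-2)a-h\xi,\qquad \xi^2=a\xi .
\]
Restrict to the part of $T$ over a general $j$-dimensional linear section of $W$, for $j=1,2$. The inequality $H^j\cdot Y>0$ becomes
\[
(n-2-h)^j(1+d)>(n-2)^j .
\]
For $j=1$ this forces $h=n-3$, and so $d\leq n-1$. For $j=2$ it then gives $n>(n-2)^2$, which is false.
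\ethrm

It remains to put the cases together.

\medskip
\noindent{\sc Proof of Theorem~\ref{main}}\hspace{.1in}
Suppose that $\bn(Y)\neq\bn(X)$. Then $X$ has Picard number at least two. By Theorem~\ref{adjoint}, the class $K_X+(n-2)Y$ is negative on some extremal ray. Such rays were classified by Ionescu~\cite{ionescu} and Fujita~\cite{fujita}; see also \cite[Chapter 7]{bs}. For $n\geq4$ and Picard number at least two, the contraction is one of the following:
\begin{enumerate}
\item a $\P^{n-1}$-bundle over a smooth curve;
\item a quadric fibration over a smooth curve, embedded as a divisor in a $\P^n$-bundle;
\item a $\P^{n-2}$-bundle over a smooth surface;
\item the blowup of a point on a manifold.
\end{enumerate}
In each case $Y$ restricts to $\cO(1)$ on the non-trivial fibres.

Propositions~\ref{surface} and~\ref{point} exclude the last two cases. In the first two, the base curve is $\P^1$ because $X$ is Fano. Propositions~\ref{scroll} and~\ref{quadric} give (a) and (b), together with the converse.
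\ethrm

\begin{remark}\rm
The two hypotheses of Theorem~\ref{adjoint} cannot both be weakened to nefness. Let $V$ be a smooth cubic $(n-1)$-fold with hyperplane class $\xi$, and let $X=\P^1\times V$. Choose a finite linear projection $V\to\P^{n-1}$, and let $Y$ be the preimage of a general divisor of class $\xi+(n-1)F$ in $\P^1\times\P^{n-1}$. By the proof of Proposition~\ref{scroll}, the class $\xi-F$ is nef on $Y$, although it is not nef on $X$. Yet both
\[
-K_Y=(n-3)(\xi-F)\qquad\mbox{and}\qquad K_X+(n-2)Y=n(n-3)F
\]
are nef. This example also gives equality in Proposition~\ref{key}, with $w=d=n-1$ and $\rho=h=n-3$.
\end{remark}

\section*{Appendix: Fano bundles on the plane}

Szurek and Wi\'sniewski classified the bundles $\cG$ of rank $r\geq2$ on $\P^2$ for which $\P(\cG)$ is Fano; see~\cite{sw1} for $r=2$ and~\cite{sw2} for $r\geq3$. After a twist, every such bundle is nef but not ample, and is the cokernel of a map ${\mathcal K}\to{\mathcal L}$ from the following list.
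\[
\begin{array}{ll}
{\mathcal K}&{\mathcal L}\\ \hline
0&\cO^r,\quad \cO^{r-1}\oplus\cO(1),\quad \cO^{r-1}\oplus\cO(2),\quad \cO^{r-2}\oplus\cO(1)^2\ \ (r\geq3)\\
\cO(-1)&\cO^{r+1},\quad \cO^{r}\oplus\cO(1)\\
\cO(-1)^2&\cO^{r+2}\\
\cO(-2)&\cO^{r+1}
\end{array}
\]

\end{document}
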